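\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,amssymb,10pt]{revtex4-1}
\usepackage{amsmath}
\newcommand{\acp}{A_{\rm CP}}
\newcommand{\im}{{\rm Im}}
\newcommand{\re}{{\rm Re}}

\begin{document}

\title{The $B\to K\pi$ puzzle with arbitrary Glauber phases:\\ a weighted sum rule for the CP asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glauber gluons with a particular phase function are known to account for the difference $\Delta A_{K\pi}$ between the $B^\pm\to K^\pm\pi^0$ and $B^0\to K^\pm\pi^\mp$ direct CP asymmetries. We remove the dependence on this choice. Given isospin and the standard relations between electroweak penguin and tree amplitudes, we prove that the four $B\to K\pi$ rate differences obey a weighted linear sum rule, exactly and for arbitrary strong phases, and that it is their only constraint at fixed CP-even parameters. Violations of the electroweak penguin relations are collected in an explicit remainder. It follows that resolving the puzzle in the standard model shifts the isospin sum-rule parameter, usually taken to vanish within $1\%$, to $I_{K\pi}\approx-0.2\,\Delta A_{K\pi}$. Present data give $I_{K\pi}=-0.024\pm0.005$ and $\acp(K^0\pi^0)=-0.094\pm0.021$. The remainder changes either number by at most about $0.008$ if the relations hold to $15\%$. We also derive sharp lower bounds on the magnitude and phase of the color-suppressed tree amplitude that any resolution must supply.
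\end{abstract}

\maketitle

The $B\to K\pi$ puzzle is usually attributed to a color-suppressed tree amplitude $C$ with a large strong phase relative to the color-allowed amplitude $T$~\cite{GR07,Pham,CC09}. Li and Mishima proposed Glauber gluons as the origin of this phase~\cite{LM}. Liu, Li and Xiao convoluted a phase $S({\bf b})=r\pi\sin(pb)$, tuned on $B\to\pi\pi$ decays~\cite{LLX1}, with meson wave functions in the perturbative QCD (PQCD) approach. They obtained $\Delta A_{K\pi}\equiv\acp(K^+\pi^0)-\acp(K^+\pi^-)=0.102\pm0.023$~\cite{LLX2}. A recent global fit with flavor SU(3) breaking returns $0.111\pm0.029$~\cite{Fang}, and the data in Table~\ref{data} give $0.110\pm0.012$. The measured difference can thus be accommodated. To test such explanations one needs to know which of their consequences are independent of the hadronic model.

The standard test is the isospin sum rule of Gronau~\cite{Gronau}, which extends a relation of Atwood and Soni~\cite{AS}. Label the modes $K^0\pi^+$, $K^+\pi^-$, $K^+\pi^0$, $K^0\pi^0$ by $i=1,2,3,4$. Let $G_i$ be their CP-averaged widths, doubled for the two $\pi^0$ modes, let $A_i$ be their direct CP asymmetries, and put $D_i=A_iG_i$. The sum rule states that
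\begin{equation}
I_{K\pi}\equiv\frac{D_1+D_2-D_3-D_4}{G_2}\approx0 .\label{I}
\end{equation}
Belle II measures $-0.03\pm0.13\pm0.04$ and compares it with a standard-model value of zero within $1\%$~\cite{BelleII}. Hadronic parameters taken from $B\to\pi\pi$ give $-0.009\pm0.013$~\cite{FJMV}, and QCD factorization, which falls short of the measured $\Delta A_{K\pi}$, gives a similar number~\cite{BBHL}. A 2026 update uses Eq.~(\ref{I}) with the second-order terms left as an error~\cite{Malami}. It has even been argued that $I_{K\pi}=0$ exactly~\cite{BBJLR}. However, the term dropped in Ref.~\cite{Gronau} is proportional to $\im(CT^*)$, which a resolution of the puzzle has to enhance. The closest earlier indication that it matters is in Ref.~\cite{BCGLR}, where a standard-model fit gave $A_4=-0.12$ and Eq.~(\ref{I}) gave $-0.149$. The two values were regarded there as being in agreement.

We show below that this term can be eliminated exactly by giving the four $D_i$ real weights, which are fixed by CP-even quantities. No expansion in $T/P$ or $C/T$ is made, where $P$ is the penguin amplitude, and no form of the Glauber phase is assumed. Numerical fits that impose the electroweak penguin relations satisfy the resulting identity implicitly, but to our knowledge it has not been derived before. It turns $\Delta A_{K\pi}$ into a nonzero prediction for $I_{K\pi}$, and it determines what any mechanism must supply for $C/T$. We do not compute $\Delta A_{K\pi}$ from first principles: the three well-measured asymmetries are inputs. Isospin symmetry is assumed throughout, as in Eq.~(\ref{I}).

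Define
\begin{equation}
a_1=A(K^0\pi^+),\quad a_2=-A(K^+\pi^-),\quad a_3=-\sqrt2A(K^+\pi^0),\quad a_4=\sqrt2A(K^0\pi^0),
\end{equation}
so that isoscalar operators contribute equally to all $a_i$ and isospin gives $a_1+a_2=a_3+a_4$~\cite{NQ}. With $\lambda_p=V_{pb}^*V_{ps}$ and the Wilson coefficients $C_j$, let
\begin{equation}
\phi=\arg\left(-\frac{\lambda_u}{\lambda_t}\right)\approx\gamma-1^\circ,\qquad
q=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\left|\frac{\lambda_t}{\lambda_u}\right|,\qquad u=e^{i\phi}-q .
\end{equation}
Three independent amplitudes with two CKM structures involve six complex numbers. We can therefore write, without loss of generality,
\begin{eqnarray}
a_1&=&P+Uu,\nonumber\\
a_2&=&a_1+Te^{i\phi}-q(C+\epsilon_C),\nonumber\\
a_4&=&a_1-Ce^{i\phi}+q(T+\epsilon_T),\label{amp}
\end{eqnarray}
and $a_3=a_1+a_2-a_4$. Here $U$ is the Cabibbo-suppressed part of $a_1$, and $T$ and $C$ include an annihilation term with opposite signs. The conjugate amplitudes $\bar a_i$ follow from $\phi\to-\phi$. The relations of Neubert and Rosner~\cite{NR} and of Gronau, Pirjol and Yan~\cite{GPY} state that the color-allowed and color-suppressed electroweak penguins equal $-qT$ and $-qC$, that is, $\epsilon_T=\epsilon_C=0$. They hold in the SU(3) limit if one neglects tree and electroweak annihilation, the operators $O_{7,8}$, and the small difference between $C_9/C_2$ and $C_{10}/C_1$. QCD penguin annihilation is isoscalar and is kept in full.

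Glauber gluons respect these relations for every function $S({\bf b})$. Indeed, Fierz identities give $O_9=\frac32O_1$ and $O_{10}=\frac32O_2$ up to isoscalar operators. The differences $a_i-a_1$ are thus generated by
\begin{equation}
e^{i\phi}(C_1O_1+C_2O_2)-q\,(C_2O_1+C_1O_2).\label{ham}
\end{equation}
Let $E_a(M)$ and $E_s(M)$ denote the color-allowed and color-suppressed insertions with the meson $M$ emitted, including all gluon exchanges. Then $T=C_2E_a(K)+C_1E_s(K)$ and $C=C_1E_a(\pi)+C_2E_s(\pi)$. The second term of Eq.~(\ref{ham}) gives the same expressions with $K\leftrightarrow\pi$, so the emission diagrams contribute
\begin{equation}
\epsilon_T=C_2\,\delta E_a+C_1\,\delta E_s,\qquad
\epsilon_C=-C_1\,\delta E_a-C_2\,\delta E_s,\qquad \delta E\equiv E(\pi)-E(K).\label{eps}
\end{equation}
The Glauber factors of Refs.~\cite{LLX1,LLX2} are flavor independent and modify the spectator diagrams in $E_s$. However large their effect on $C$, they enter Eq.~(\ref{eps}) only through the difference between the pion and kaon wave functions.

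The main result is the following. Introduce real parameters by
\begin{equation}
\frac UP=\rho+i\sigma,\qquad \frac{T+C}{P}=\nu=-n+iw,\qquad
1+q\,\frac{T-C}{P}=\zeta=z+iy,\qquad k=\frac{qn}{1-2q\rho},\label{par}
\end{equation}
where $P\ne0$ and $2q\rho\ne1$. Then, for all values of the six hadronic amplitudes,
\begin{equation}
z(1+2k)D_1+(1-k)D_2-zD_3-(1+k)D_4={\cal R},\label{main}
\end{equation}
with the remainder
\begin{equation}
{\cal R}=2q\sin\phi\;\im\Big\{\big[ze_3-(1+k)e_4\big]\epsilon_T^*+\big[ze_3-(1-k)e_2\big]\epsilon_C^*\Big\},\label{rem}
\end{equation}
where $e_2=U+T$, $e_3=U+T+C$ and $e_4=U-C$. In particular ${\cal R}=0$ whenever the electroweak penguin relations hold, whatever the phase of $C/T$.

To prove this, rewrite Eq.~(\ref{amp}) as $a_i=f_i+e_iu$, with $e_1=U$ and
\begin{equation}
f_1=P,\qquad f_2=\zeta P-q\epsilon_C,\qquad f_3=P-q(\epsilon_T+\epsilon_C),\qquad f_4=\zeta P+q\epsilon_T .\label{f}
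\end{equation}
Since $\bar a_i=f_i+e_iu^*$ and $\im\,u=\sin\phi$, we have
\begin{equation}
D_i=\tfrac12\left(|\bar a_i|^2-|a_i|^2\right)=2\sin\phi\;\im(e_if_i^*).\label{D}
\end{equation}
Let $d_i$ be the value of $\im(e_if_i^*)/|P|^2$ at $\epsilon_T=\epsilon_C=0$. Using $e_2-e_4=\nu P$ and $e_2+e_4=2U+(\zeta-1)P/q$, we find
\begin{eqnarray}
d_1&=&\sigma,\qquad d_3=\sigma+w,\nonumber\\
d_2-d_4&=&\im(\nu\zeta^*)=zw+ny,\nonumber\\
d_2+d_4&=&2(\sigma z-\rho y)+\frac1q\,\im\big[(\zeta-1)\zeta^*\big]=2z\sigma+\frac{1-2q\rho}{q}\,y .\label{d}
\end{eqnarray}
These four expressions are linear in the three imaginary parts $\sigma$, $w$ and $y$. Subtracting $k$ times the last line from the second removes $y$:
\begin{equation}
(1-k)d_2-(1+k)d_4=zw-2kz\sigma=zd_3-z(1+2k)d_1 .
\end{equation}
This is Eq.~(\ref{main}) with ${\cal R}=0$. By Eqs.~(\ref{f}) and (\ref{D}), nonzero $\epsilon_{T,C}$ leave $D_1$ unchanged. They shift $D_2$, $D_3$ and $D_4$ by $2q\sin\phi$ times $-\im(e_2\epsilon_C^*)$, $-\im[e_3(\epsilon_T+\epsilon_C)^*]$ and $\im(e_4\epsilon_T^*)$, respectively. Summing these shifts with the weights in Eq.~(\ref{main}) gives Eq.~(\ref{rem}) and completes the proof.

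The converse also holds. Fix $|P|$, $\rho$, $n$ and $z$, with $k\ne-1$, and set $\epsilon_{T,C}=0$. In Eq.~(\ref{d}), $d_1$ and $d_3$ determine $\sigma$ and $w$. Then $d_2$ determines $y$, because its coefficient $(1-2q\rho)(1+k)/(2q)$ is nonzero. Every quadruple $D_i$ obeying Eq.~(\ref{main}) with ${\cal R}=0$ is therefore produced by exactly one choice of $(\sigma,w,y)$. At fixed CP-even parameters the sum rule is necessary and sufficient, and its weights are unique up to normalization.

For comparison, Eqs.~(\ref{f}) and (\ref{D}) give for the unweighted combination
\begin{equation}
G_2I_{K\pi}=2q\sin\phi\;\im\big[2CT^*+(T+2C)\epsilon_T^*+C\epsilon_C^*\big].\label{old}
\end{equation}
The first term, identified in Ref.~\cite{Gronau}, vanishes in the heavy-quark limit but survives when $\epsilon_{T,C}=0$. It has no counterpart in Eq.~(\ref{rem}). Eliminating $D_4$ with Eq.~(\ref{main}) expresses $I_{K\pi}$ through the three well-measured asymmetries:
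\begin{equation}
I_{K\pi}=\frac{2k\,(D_2-zD_1)-(1+k-z)(D_3-D_1)+{\cal R}}{(1+k)\,G_2}.\label{pred}
\end{equation}

\begin{table}[t]
\caption{$B\to K\pi$ data~\cite{PDG}, and $G_i$, $D_i$ in units of $G_1$ for $\tau_{B^+}/\tau_{B^0}=1.076$.}\label{data}
\begin{center}
\begin{tabular}{cccccc}
\hline\hline
$i$ & Mode & Branching ratio ($10^{-6}$) & $A_i$ & $G_i$ & $D_i$\\ \hline
1 & $K^0\pi^+$ & $23.9\pm0.6$ & $-0.003\pm0.015$ & 1 & $-0.0030$\\
2 & $K^+\pi^-$ & $20.0\pm0.4$ & $-0.0831\pm0.0031$ & $0.900\pm0.029$ & $-0.0748$\\
3 & $K^+\pi^0$ & $13.2\pm0.4$ & $+0.027\pm0.012$ & $1.105\pm0.043$ & $+0.0298$\\
4 & $K^0\pi^0$ & $10.1\pm0.4$ & $0.00\pm0.08$ & $0.909\pm0.043$ & not used\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

We now determine $k$ and $z$. Unlike the identities above, the following numbers depend on inputs, and their errors are propagated linearly. We take $\phi=(65.4\pm2.8)^\circ$ from $\gamma=(66.4\pm2.8)^\circ$~\cite{HFLAV}, and $q=0.65\pm0.05$, which covers the values in Refs.~\cite{BCGLR,Malami}. We set $\rho=0\pm0.05$, a wider range than the size $0.02$ inferred from $B\to K\bar K$~\cite{Malami}. The magnitude of $T+C$ follows from ${\cal B}(\pi^+\pi^0)=(5.31\pm0.26)\times10^{-6}$~\cite{PDG} in the usual way~\cite{GRL}:
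\begin{equation}
r_c\equiv\frac{|T+C|}{\sqrt{G_1}}=\sqrt2\left|\frac{V_{us}}{V_{ud}}\right|\frac{f_K}{f_\pi}
\sqrt{\frac{{\cal B}(\pi^+\pi^0)}{{\cal B}(K^0\pi^+)}}=0.183\pm0.028 .
\end{equation}
Here $|V_{us}/V_{ud}|=0.231$ and $f_K/f_\pi=1.19$, and we allow $15\%$ for nonfactorizable SU(3) breaking.

At the central values, with $\epsilon_{T,C}=0$, we have $|P|^2=G_1=1$ up to $O(\sigma^2)$. Equation~(\ref{d}) gives $\sigma=-0.0017$ and $w=0.018$, so $|n|=(r_c^2-w^2)^{1/2}=0.182$. The rate $G_3=1+2(q-\cos\phi)n+|u|^2r_c^2$ equals $1.11$ for $n>0$ and $0.94$ for $n<0$. We take $n>0$, as favored by the data and by factorization. The ratio $t=T/P=t_R+it_I$ then solves
\begin{eqnarray}
\frac{D_2}{2\sin\phi}&=&\sigma z+(1+qn)\,t_I+qw\,t_R,\qquad z=1+q(2t_R+n),\nonumber\\
G_2&=&|1-q\nu|^2+2(\cos\phi+q)\,\re\big[t(1-q\nu)^*\big]+|e^{i\phi}+q|^2|t|^2 .\label{t}
\end{eqnarray}
Terms of order $10^{-4}$ involving $\sigma$ have been dropped from the two rates. With $t_I=-0.034$ the second line reads $1.964\,t_R^2+2.385\,t_R+0.354=0$. Its penguin-dominated root is $t_R=-0.173$, and this pair also satisfies the first line. Hence $C/P=\nu-t=-0.009+0.052i$, and
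\begin{equation}
k=0.118\pm0.021,\qquad z=0.894\pm0.030 .\label{kz}
\end{equation}
The errors are itemized in Table~\ref{err}. They have a limited effect, since Eq.~(\ref{pred}) gives $\partial I_{K\pi}/\partial k=-0.154$ and $\partial I_{K\pi}/\partial z=0.033$.

\begin{table}[t]
\caption{Shifts of the weights when one input is raised by its error, and the induced shift of $I_{K\pi}$.}\label{err}
\begin{center}
\begin{tabular}{cccccc}
\hline\hline
 & $r_c$ & $q$ & $\rho$ & $\phi$ & $G_2$\\ \hline
$\delta k$ & $+0.018$ & $+0.009$ & $+0.006$ & $0$ & $0$\\
$\delta z$ & $-0.008$ & $-0.009$ & $+0.012$ & $-0.012$ & $+0.022$\\
$\delta I_{K\pi}$ & $-0.0031$ & $-0.0017$ & $-0.0006$ & $-0.0004$ & $+0.0007$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

For ${\cal R}=0$, Eqs.~(\ref{pred}) and (\ref{main}) become
\begin{eqnarray}
I_{K\pi}&=&-0.21\,\Delta A_{K\pi}-0.035\,A_3+0.013\,A_1=-0.024\pm0.005,\label{num}\\
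A_4&=&1.09\,A_1+0.78\,A_2-0.97\,A_3=-0.094\pm0.021 .\label{num4}
\end{eqnarray}
The measured asymmetries contribute $0.003$ to the first error and dominate the second. The unweighted rule would give $A_4=-0.118$ from the same data, so the correction already exceeds the error of the prediction. If $A_1$ is replaced by the recent LHCb value $-0.028\pm0.013$~\cite{LHCb}, $I_{K\pi}$ changes by less than $0.001$, and $A_4$ becomes $-0.121$, against $-0.146$ from the unweighted rule.

The remainder is controlled by $\eta_{T,C}=|\epsilon_{T,C}|/|T+C|$. At the central solution the two square brackets in Eq.~(\ref{rem}) have moduli $0.188|P|$ and $0.047|P|$. They contribute at most $0.040\,\eta_T+0.010\,\eta_C$ to Eq.~(\ref{pred}). In addition, $\epsilon_C$ shifts $G_2$ in Eq.~(\ref{t}) by at most $0.22\,\eta_C$, and hence the extracted $z$ by at most $0.17\,\eta_C$. The shift of $k$ is negligible. To first order in $\eta_{T,C}$, and for arbitrary phases of $\epsilon_{T,C}$,
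\begin{equation}
|\delta I_{K\pi}|\approx|\delta A_4|\lesssim0.040\,\eta_T+0.016\,\eta_C .\label{bound}
\end{equation}
By Eq.~(\ref{eps}), the difference between the pion and kaon Glauber effects carries the large coefficient $C_2$ only in $\epsilon_C$, to which the result is less sensitive. SU(3) breaking in the electroweak penguin relations has been estimated at $10\%$ in magnitude and $5^\circ$ in phase~\cite{Neubert,BCGLR}. This suggests, but does not prove, $\eta_{T,C}\le0.15$, for which Eq.~(\ref{bound}) gives $0.008$. Restoring $I_{K\pi}=0$ would require violations of about $40\%$ with aligned phases. Isospin breaking is a separate correction to both sum rules. Its QED part has been estimated at a few times $10^{-3}$~\cite{QED}.

The central solution gives $G_4=0.80$, below the measured $0.909\pm0.043$. This reflects the known tension in the neutral modes~\cite{FJMV,Malami}, which we do not remove. It has little bearing on Eq.~(\ref{num}): fixing $t_R$ from $G_4$ instead of $G_2$ gives $z\approx0.96$ and $I_{K\pi}=-0.022$.

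\begin{table}[t]
\caption{The two sum rules applied to the PQCD central values of Ref.~\cite{LLX2} without (NLO) and with (NLOG) Glauber gluons. $D_i$ and $G_2$ are in units of $10^{-5}/\tau_{B^0}$. The last column is the left-hand side of Eq.~(\ref{main}) divided by $G_2$, with the weights of Eq.~(\ref{kz}).}\label{check}
\begin{center}
\begin{tabular}{ccccccccc}
\hline\hline
 & $\Delta A_{K\pi}$ & $D_1$ & $D_2$ & $D_3$ & $D_4$ & $G_2$ & $I_{K\pi}$ & Weighted\\ \hline
NLO & $0.068$ & $0.008$ & $-0.177$ & $-0.023$ & $-0.114$ & $2.33$ & $-0.014$ & $\phantom{-}0.000$\\
NLOG & $0.102$ & $0.009$ & $-0.176$ & $+0.055$ & $-0.166$ & $2.17$ & $-0.026$ & $-0.004$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The published PQCD results~\cite{LLX2} provide an independent check, because they include SU(3) breaking and annihilation. Table~\ref{check} shows that Glauber gluons, in raising $\Delta A_{K\pi}$, drive $I_{K\pi}$ from $-0.014$ to $-0.026$. The weighted combination stays at the level of $0.004$ or less, although the weights were not adjusted to that calculation. As a second check, applying the same weights to the 2009 data listed in Ref.~\cite{BCGLR} gives $A_4=-0.116$. This accounts for the gap noted above between the fitted $-0.12$ and the sum-rule value $-0.149$.

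We next ask what any mechanism must supply. Write $C/T=xe^{-i\delta}$ with $x>0$. For $\epsilon_{T,C}=0$, Eqs.~(\ref{old}) and (\ref{num}) give
\begin{equation}
h\equiv\frac{x\sin\delta}{1+x^2+2x\cos\delta}=-\frac{\im(CT^*)}{|T+C|^2}
=-\frac{G_2I_{K\pi}}{4q\sin\phi\;r_c^2\,G_1}=0.28\pm0.06,
\end{equation}
where the error takes account of the correlations in Table~\ref{err}. Positive $h$ implies $0<\delta<\pi$. From $1+x^2\ge2x$ we get $h\le\frac12\tan(\delta/2)$, with equality at $x=1$. Also $h(1+x^2)=x(\sin\delta-2h\cos\delta)\le x\sqrt{1+4h^2}$, with equality at $\cot\delta=-2h$. Therefore
\begin{equation}
-\arg\frac CT\ \ge\ 2\arctan 2h=(58\pm11)^\circ,\qquad
\left|\frac CT\right|\ \ge\ \frac{\sqrt{1+4h^2}-1}{2h}=0.26\pm0.05 ,\label{CT}
\end{equation}
and both bounds are sharp for given $h$. Gronau and Rosner showed that $-\arg(C/T)$ must exceed the strong phase of $-T/P$~\cite{GR07}, which is $11^\circ$ for the solution above. Equation~(\ref{CT}) raises this threshold by about a factor of five, for every magnitude of $C$. It is in line with the finding of Ref.~\cite{LLX2} that enhancing $C$ with one Glauber factor is insufficient without the rotation supplied by the other.

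Finally, Eq.~(\ref{old}) shows that $I_{K\pi}=0$ is not a consequence of isospin, contrary to the statement in Ref.~\cite{BBJLR}. The Hamiltonian in Eq.~(\ref{ham}) contains two independent isovector operators, the isovector parts of $O_2\pm O_1$, with different weak factors $e^{i\phi}\mp q$. Isospin does not relate their matrix elements. The SU(3)-symmetric case without annihilation is an explicit counterexample. It is isospin symmetric, and it has $G_2I_{K\pi}=4q\sin\phi\,\im(CT^*)$, which is nonzero once one-loop vertex corrections make $C/T$ complex. Amplitude relations that force $I_{K\pi}=0$ must therefore contain an assumption beyond isospin.

To summarize, we have derived a weighted sum rule for the $B\to K\pi$ CP asymmetries that holds for an arbitrary Glauber phase and, more generally, for arbitrary strong phases. It is exact when the electroweak penguin relations hold, and its remainder is known in closed form when they do not. With these relations, the measured $\Delta A_{K\pi}$ requires $C/T$ to obey Eq.~(\ref{CT}) and implies $I_{K\pi}=-0.024\pm0.005$, subject to the correction in Eq.~(\ref{bound}). Future measurements of $\acp(K^0\pi^0)$ should be compared with Eq.~(\ref{main}), since a deviation of about $-2.4\%$ from the conventional sum rule is expected in the standard model.

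\end{document}
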